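\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ind}{\widetilde A_p(E)}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal extension of $A_p$ weights]{Optimal extension of scalar and matrix $A_p$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a scalar or matrix weight on an arbitrary measurable set, we determine, up to a structural factor, the least $A_p$ constant of its extensions to the whole space. This gives a sharp form of Wolff's extension theorem and of Neugebauer's insertion theorem, and carries both over to matrix weights. We also show that the extra power in Wolff's condition can be omitted if and only if the set satisfies a measure density condition, which settles a problem raised by Kurki and Mudarra. The results hold in every doubling metric measure space.
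\end{abstract}

\maketitle

\section{Introduction}

Wolff's extension theorem says that a weight on a measurable set $E$ is the restriction of a Muckenhoupt weight exactly when a slightly higher power of it satisfies the Muckenhoupt condition on $E$. It leaves three things undecided: how large the constant of the best extension is, what happens for matrix weights, and for which sets the higher power is needed. In this paper we settle all three.

We begin with the definitions. Throughout, $1<p<\infty$ and $(X,d)$ is a metric space with a Borel regular measure $\mu$ such that, for some $D\geq1$ and all open balls,
$$0<\mu(B(x,2t))\leq 2^D\mu(B(x,t))<\infty.$$
The main example is $\R^n$ with Lebesgue measure. We fix a measurable set $E\subseteq X$ with $\mu(E)>0$. A matrix weight on $E$ is a measurable function on $E$ whose values are positive definite $m\times m$ matrices; scalar weights are the case $m=1$. For two matrix weights and $r,s\geq1$ let
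$$[U,V]_{r,s,E}=\sup_B\bigg(\int_{B\cap E}\Big(\int_{B\cap E}\big\|U^{\frac1p}(x)V^{-\frac1p}(y)\big\|^{p's}\,\frac{d\mu(y)}{\mu(B)}\Big)^{\frac{pr}{p's}}\frac{d\mu(x)}{\mu(B)}\bigg)^{\frac1r},$$
where $B$ runs over all balls of $X$. For scalar weights this reads
$$[u,v]_{r,s,E}=\sup_B\Big(\frac1{\mu(B)}\int_{B\cap E}u^r\,d\mu\Big)^{\frac1r}\Big(\frac1{\mu(B)}\int_{B\cap E}v^{-\frac{s}{p-1}}\,d\mu\Big)^{\frac{p-1}s}.$$
The exponents $r$ and $s$ are called bumps; see \cite{CIM} for bump conditions on matrix weights. We abbreviate
$$[W]_{r,s,E}=[W,W]_{r,s,E},\qquad [W]_{\Ind}=[W]_{1,1,E},\qquad [W]_{A_p}=[W]_{1,1,X}.$$
The last quantity is the usual $A_p$ constant, in the form given for matrices by Roudenko \cite{Ro}. Weights with $[W]_{\Ind}<\infty$ are called induced $A_p$ weights.

Wolff did not publish his theorem. The proof in $\R^n$ is outlined in \cite[Chapter IV]{GR}, and Kurki and Mudarra gave a full proof in complete metric spaces.

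\begin{known}[\cite{GR,KM}]\label{thm:wolff}
Let $X$ be complete. A scalar weight $w$ on $E$ agrees a.e.\ on $E$ with an $A_p$ weight if and only if $w^{r}$ is an induced $A_p$ weight for some $r>1$.
\end{known}

Its two weight companion is due to Neugebauer.

\begin{known}[\cite{Ne}]\label{thm:neug}
Let $u,v$ be scalar weights on $\R^n$. There are $w\in A_p$ and $c_1,c_2>0$ with $c_1u\leq w\leq c_2v$ if and only if $[u,v]_{r,r,\R^n}<\infty$ for some $r>1$.
\end{known}

The known proof of Theorem \ref{thm:wolff} factors a power of $w$, replaces each factor by its maximal function, and takes a root. The losses in these steps multiply, and the argument does not identify the best constant. For matrix weights the statement itself is false, even when $E=X$, because the matrix $A_p$ condition does not self-improve in this way. This phenomenon was found by Bownik \cite{Bo}, and we recall it in Section \ref{further}. Factorization of matrix weights is now known \cite{BC}, as are a Garnett--Jones estimate for their logarithms \cite{NS} and extension from a cube by reflection \cite{HYYZ}. We are not aware of an earlier matrix version of Theorem \ref{thm:wolff} or \ref{thm:neug}.

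Our first result is a formula for the optimal constant. To our knowledge it is new already for scalar weights on the line. An infimum over the empty set is $+\infty$.

\begin{theorem}\label{thm:ext}
For every matrix weight $W$ on $E$,
$$\inf\big\{[\widetilde W]_{A_p}:\widetilde W=W\text{ a.e.\ on }E\big\}\simeq\inf_{r,s>1}\Big([W]_{r,s,E}+r'+(s')^{p-1}\Big),$$
with constants depending only on $p$, $m$ and $D$. In particular, $W$ extends to a matrix $A_p$ weight if and only if $[W]_{r,s,E}<\infty$ for some $r,s>1$.
\end{theorem}

Write $U\preceq V$ if $|U^{1/p}e|\leq|V^{1/p}e|$ for all $e\in\C^m$. For scalars this is the usual order. Theorem \ref{thm:ext} is the case $U=V$ of the next result, and the case $E=X$ is the sharp matrix form of Theorem \ref{thm:neug}.

\begin{theorem}\label{thm:ins}
If $U\preceq V$ are matrix weights on $E$, then
$$\inf\big\{[W]_{A_p}:U\preceq W\preceq V\text{ a.e.\ on }E\big\}\simeq\inf_{r,s>1}\Big([U,V]_{r,s,E}+r'+(s')^{p-1}\Big),$$
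with constants depending only on $p$, $m$ and $D$.
\end{theorem}

When $E=X$, the reverse H\"older inequality makes the bumps in Theorem \ref{thm:ext} superfluous. Kurki and Mudarra \cite[Section 1]{KM} left open whether induced weights self-improve in this manner, and asked which sets and weights satisfy Wolff's condition. Earlier, Holden \cite{Ho} had verified the condition under geometric assumptions on $E$. We find all the sets on which no bump is needed. Let
$$F=\{x\in X:\mu(E\cap B(x,t))>0\text{ for all }t>0\}$$
be the essential closure of $E$.

\begin{theorem}\label{thm:sets}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item There is $c>0$ such that $\mu(E\cap B(x,t))\geq c\,\mu(B(x,t))$ for all $x\in F$ and all finite $t$ with $0<t\leq\diam F$.
\item Every scalar induced $A_p$ weight on $E$ extends to an $A_p$ weight on $X$.
\item For each $m$ there is $C$ such that every $m\times m$ induced $A_p$ weight $W$ on $E$ has an extension with $[\widetilde W]_{A_p}\leq C[W]_{\Ind}$.
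\end{enumerate}
\end{theorem}

In particular, (b) does not depend on $p$. That (a) implies (b) can be read off from Theorem \ref{thm:wolff} and the usual reverse H\"older inequality; the new assertions are the converse and the linear bound in (c). Condition (a) is familiar as a necessary condition for Sobolev extension \cite{HKT}.

Our construction uses no factorization. At each point and scale, the averages of the data give a lower and an upper barrier for the weight. We descend through the scales and change the current value only when a barrier forces us to. The errors between nearby points then do not accumulate from one scale to the next.

Section \ref{prelim} restates the problem in terms of norms on $\C^m$ and reduces Theorem \ref{thm:ins} to an insertion theorem for norms, which is proved in Section \ref{insertion}. Theorem \ref{thm:sets} is proved in Section \ref{sets}. Section \ref{further} contains an application, a question, and two examples.

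\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Unless we say otherwise, $C$ depends only on $p$ and $D$, and also on $m$ when matrices are involved. We use the standard facts that $X$ is separable, that the Lebesgue differentiation theorem holds, and that the Hardy--Littlewood maximal operator $M$ is of weak type $(1,1)$ with a constant depending only on $D$; see \cite{He}.

\subsection{Seminorms}
For a seminorm $a$ on $\C^m$ let
$$K_a=\{\xi\in\C^m:|(e,\xi)|\leq a(e)\text{ for all }e\in\C^m\}.$$
By the Hahn--Banach theorem, $a(e)=\max_{\xi\in K_a}|(e,\xi)|$. If $\omega$ is a norm, then $K_\omega$ is the unit ball of the dual norm $\omega^*$. Duality reverses inequalities, and $\omega^{**}=\omega$. We write $a\vee b$ for the pointwise maximum of two seminorms, and define
$$\beta(a,b)=\max_{\xi\in K_a,\ \eta\in K_b}|(\xi,\eta)|=\max_{\eta\in K_b}a(\eta).$$
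This is the substitute for the product of two numbers. The two formulas show that $\beta$ is symmetric, that it is increasing and homogeneous in each argument, and that it commutes with suprema in each argument. For a norm $\omega$ and $c>0$,
\begin{equation}\label{eq:order}
\beta(a,\omega^*)\leq c\quad\Longleftrightarrow\quad a\leq c\,\omega.
\end{equation}
If $A$ and $A'$ are positive semidefinite matrices, then $\beta(|A\,\cdot|,|A'\cdot|)=\|AA'\|$. By John's theorem every norm $\omega$ satisfies $\omega\leq|A\,\cdot|\leq c_m\omega$ for some positive definite $A$, where $c_m$ depends only on $m$.

\subsection{Norm functions and the reverse H\"older inequality}
Following Nazarov and Treil \cite{NT} and Volberg \cite{Vo}, we work with families of norms. A seminorm function is a family $u=(u_x)_{x\in X}$ of seminorms such that $x\mapsto u_x(e)$ is measurable for every $e$. It is a norm function if each $u_x$ is a norm. The operations used below preserve measurability, since suprema and infima over $\C^m$ may be taken over a countable dense set. Put
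$$\av{u}_{q,B}(e)=\Big(\frac1{\mu(B)}\int_Bu_x(e)^q\,d\mu(x)\Big)^{\frac1q},\qquad
\{u,\sigma\}_{r,s}=\sup_B\beta\big(\av{u}_{pr,B},\av{\sigma}_{p's,B}\big)^p,$$
with the convention that $\{u,\sigma\}_{r,s}=\infty$ if one of the averages is infinite. For a norm function $\rho$ let $\{\rho\}=\{\rho,\rho^*\}_{1,1}$.

If $U,V$ are matrix weights on $E$ and
\begin{equation}\label{eq:data}
u_x=\chi_E(x)\,|U^{1/p}(x)\,\cdot|,\qquad \sigma_x=\chi_E(x)\,|V^{-1/p}(x)\,\cdot|,
\end{equation}
then, uniformly in $r,s\geq1$,
\begin{equation}\label{eq:equiv}
\{u,\sigma\}_{r,s}\simeq[U,V]_{r,s,E}.
\end{equation}
This is the usual computation with reducing matrices \cite{Ro}. Fix $B$ with $\mu(B\cap E)>0$. If one of the two averages is infinite, so is the double integral, because $U$ and $V$ are invertible. Otherwise choose positive definite $A,A'$ with $|A\,\cdot|\simeq\av u_{pr,B}$ and $|A'\cdot|\simeq\av\sigma_{p's,B}$. Summing over the columns of a matrix $Z$, we see that $\|AZ\|$ is comparable to the $L^{pr}$ average of $\chi_E\|U^{1/p}Z\|$ over $B$, and $\|A'Z\|$ to the $L^{p's}$ average of $\chi_E\|V^{-1/p}Z\|$. Use the first fact with $Z=A'$ and the second with $Z=U^{1/p}(x)$. Since $\|ST\|=\|TS\|$ for Hermitian $S,T$, this gives \eqref{eq:equiv}.

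For a scalar weight let $[w]_{A_\infty}=\sup_Bw(B)^{-1}\int_BM(w\chi_B)\,d\mu$. We need two known facts. The first is $1\leq[w]_{A_\infty}\lesssim[w]_{A_q}$ for $1<q<\infty$; see \cite{HP,HPR}. The second is the sharp reverse H\"older inequality of Hyt\"onen, P\'erez and Rela.

\begin{known}[{\cite[Theorem 1.1]{HPR}}]\label{thm:rh}
There are $\tau$ and $C$, depending only on $D$, such that if $[w]_{A_\infty}<\infty$ and $1<r\leq1+(\tau[w]_{A_\infty})^{-1}$, then for every ball
$$\Big(\frac1{\mu(B)}\int_Bw^r\,d\mu\Big)^{\frac1r}\leq\frac C{\mu(2B)}\int_{2B}w\,d\mu.$$
\end{known}

As is customary for matrix weights, we apply it one direction at a time.

\begin{lemma}\label{lem:rh}
Let $\rho$ be a norm function with $\{\rho\}<\infty$, and put
$$\Lambda(\rho)=\sup_{e\neq0}\,[\rho(e)^p]_{A_\infty}+\sup_{e\neq0}\,[\rho^*(e)^{p'}]_{A_\infty}^{p-1}.$$
There are $r,s>1$ such that
$$r'+(s')^{p-1}\lesssim\Lambda(\rho)\lesssim\{\rho\}\qquad\text{and}\qquad\{\rho,\rho^*\}_{r,s}\lesssim\{\rho\}.$$
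\end{lemma}

\begin{proof}
Fix $e\neq0$ and $B$, let $a=\av\rho_{p,B}$, and choose $\xi\in K_a$ with $|(e,\xi)|=a(e)$. Then $a(e)\leq\rho_x(e)\rho_x^*(\xi)$ for every $x$, so
$$a(e)\Big(\frac1{\mu(B)}\int_B\rho_x(e)^{-p'}d\mu\Big)^{\frac1{p'}}\leq\av{\rho^*}_{p',B}(\xi)\leq\{\rho\}^{\frac1p}.$$
Thus $[\rho(e)^p]_{A_p}\leq\{\rho\}$. In the same way $[\rho^*(e)^{p'}]_{A_{p'}}^{p-1}\leq\{\rho\}$, and hence $\Lambda(\rho)\lesssim\{\rho\}$. Take
$$r=1+\frac1{\tau\Lambda(\rho)},\qquad s=1+\frac1{\tau\Lambda(\rho)^{1/(p-1)}}.$$
Theorem \ref{thm:rh} gives $\av\rho_{pr,B}\lesssim\av\rho_{p,2B}$ and $\av{\rho^*}_{p's,B}\lesssim\av{\rho^*}_{p',2B}$, and the lemma follows.
\end{proof}

\subsection{Reduction to norm functions}
The heart of the paper is the following theorem. Its constant does not depend on $m$.

\begin{theorem}\label{thm:norms}
Let $u,\sigma$ be seminorm functions, each of which is a norm on a set of positive measure. Suppose that $\beta(u_x,\sigma_x)\leq1$ a.e., and that $\{u,\sigma\}_{r,s}<\infty$ for some $r,s>1$. Then there is a norm function $\rho$ such that $u\leq\rho$ and $\sigma\leq\rho^*$ a.e., and
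$$\{\rho\}\leq C_{p,D}\big(\{u,\sigma\}_{r,s}+r'+(s')^{p-1}\big).$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:ext} and \ref{thm:ins}]
It is enough to prove Theorem \ref{thm:ins}. Define $u,\sigma$ by \eqref{eq:data}.

Suppose that $W\in A_p$ and $U\preceq W\preceq V$ a.e.\ on $E$. The norm function $\rho=|W^{1/p}\cdot|$ satisfies $u\leq\rho$ and $\sigma\leq\rho^*$, so $\{u,\sigma\}_{r,s}\leq\{\rho,\rho^*\}_{r,s}$. By Lemma \ref{lem:rh} and \eqref{eq:equiv} there are $r,s>1$ with
$$[U,V]_{r,s,E}+r'+(s')^{p-1}\lesssim[W]_{A_p}.$$

Conversely, let $r,s>1$ and $[U,V]_{r,s,E}<\infty$. The assumption $U\preceq V$ means that $\beta(u_x,\sigma_x)\leq1$, so Theorem \ref{thm:norms} provides a norm function $\rho$. By \eqref{eq:equiv}, it remains to find a matrix weight $W$ with $|W^{1/p}\cdot|\simeq\rho$ on $X$ and $U\preceq W\preceq V$ on $E$.

Fix a dense sequence of positive definite matrices, and let $A(x)$ be its first member with $\rho_x\leq|A(x)\,\cdot|\leq2c_m\rho_x$. This is a measurable choice. Off $E$ put $W=A^p$. At a.e.\ point of $E$, the Hermitian forms $P(e)=|U^{1/p}e|^2$ and $R(e)=|V^{1/p}e|^2$ satisfy $P\leq\rho^2\leq R$. There we define $W$ by $|W^{1/p}e|^2=G(e)$, where $G$ is the Hermitian form
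$$G(e)=P(e)+\min_{z\in\C^m}\big((R-P)(e-z)+|Az|^2\big).$$
The choices $z=0$ and $z=e$ give $P\leq G\leq R$ and $G\leq2|A\,\cdot|^2$. If $z$ is the minimizer, then each of $P(e)$, $(R-P)(e-z)$ and $|Az|^2$ is at most $G(e)$, and $P(z)\leq|Az|^2$. Hence $P(e-z)\leq4G(e)$ and $R(e-z)\leq5G(e)$, so
$$\rho(e)\leq R(e-z)^{1/2}+|Az|\leq4G(e)^{1/2}.$$
Thus $W$ has the required properties.
\end{proof}

\section{Insertion of norm functions}\label{insertion}

We now prove Theorem \ref{thm:norms}. Let $\omega$ be a norm and let $a,b$ be seminorms with $\beta(a,b)\leq1$. Define the norm
$$\Pi(\omega;a,b)=\big((\omega\vee a)^*\vee b\big)^*.$$
For $m=1$ this moves the number $\omega$ to the nearest point of $[a,1/b]$. Its iteration is then a discrete form of the two-sided Skorokhod map (see \cite{KLRS}), and resembles the stopping time construction of Garnett and Jones \cite{GJ}. Part (iii) of the next lemma is an instance of the principle that order preserving homogeneous maps are nonexpansive \cite{CT}.

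\begin{lemma}\label{lem:clip}
Let $\Pi=\Pi(\omega;a,b)$ and $\widetilde\Pi=\Pi(\widetilde\omega;\widetilde a,\widetilde b)$. Then:
\begin{enumerate}[\rm(i)]
\item $a\leq\Pi$ and $b\leq\Pi^*$;
\item $\Pi\leq\omega\vee a$ and $\Pi^*\leq\omega^*\vee b$;
\item if $\omega\leq c\,\widetilde\omega$, $a\leq c\,\widetilde a$ and $\widetilde b\leq c\,b$, then $\Pi\leq c\,\widetilde\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Pi^*=(\omega\vee a)^*\vee b$, which gives (ii) and $b\leq\Pi^*$. Moreover,
$$\beta(a,\Pi^*)=\max\big(\beta(a,(\omega\vee a)^*),\,\beta(a,b)\big)\leq1,$$
so $a\leq\Pi$ by \eqref{eq:order}. In (iii) we have $(\widetilde\omega\vee\widetilde a)^*\leq c(\omega\vee a)^*$, and therefore $\widetilde\Pi^*\leq c\,\Pi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Put
$$\lambda=\big(\{u,\sigma\}_{r,s}+r'+(s')^{p-1}\big)^{1/p},$$
so that $\lambda\geq(r')^{1/p}\geq1$ and $\lambda\geq(s')^{1/p'}$.

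\smallskip
\emph{Step 1: the barriers.} For $x\in X$ and $k\in\Z$ define
$$a_k(x)=\sup_{j\geq k}2^{-D(j-k)}\av u_{pr,B(x,2^j)},\qquad b_k(x)=\sup_{j\geq k}2^{-D(j-k)}\av\sigma_{p's,B(x,2^j)}.$$
They are measurable in $x$, because the integral of a nonnegative function over $B(x,t)$ is lower semicontinuous in $x$.

If $k\leq i\leq j$, an average over $B(x,2^i)$ is at most $2^{D(j-k)}$ times the corresponding average over $B(x,2^j)$. Hence $\beta$, evaluated on any term of the first supremum and any term of the second, is at most $\{u,\sigma\}_{r,s}^{1/p}$. For large $j$ the terms are norms, so by \eqref{eq:order} both suprema are finite. Thus $a_k(x)$ and $b_k(x)$ are norms, and
\begin{equation}\label{eq:compat}
\beta(a_k(x),b_k(x))\leq\lambda.
\end{equation}
If $d(x,y)<2^k$ and $j\geq k$, then $B(y,2^j)\subseteq B(x,2^{j+1})\subseteq B(y,2^{j+2})$. Consequently
\begin{equation}\label{eq:slow}
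a_k(y)\leq8^Da_k(x),\qquad b_k(y)\leq8^Db_k(x)\qquad\text{if }d(x,y)<2^k.
\end{equation}

\smallskip
\emph{Step 2: a maximal estimate.} Let $\overline a_k=\sup_{l\leq k}a_l$ and $\overline b_k=\sup_{l\leq k}b_l$. We claim that for $B=B(x,2^k)$,
\begin{equation}\label{eq:max}
\av{\overline a_k}_{p,B}\lesssim\lambda\,a_k(x),\qquad\av{\overline b_k}_{p',B}\lesssim\lambda\,b_k(x).
\end{equation}
The argument is that of Coifman and Rochberg \cite{CR}. Fix $e$ and let $h=u(e)^{pr}\chi_{2B}$. For $y\in B$, the balls $B(y,2^j)$ with $j\leq k$ lie in $2B$, and the terms with $j>k$ are dominated by $a_k(y)$. Hence
$$\overline a_k(y)(e)\leq Mh(y)^{\frac1{pr}}+8^Da_k(x)(e).$$
The weak type $(1,1)$ of $M$ and Kolmogorov's inequality give
$$\frac1{\mu(B)}\int_B(Mh)^{\frac1r}\,d\mu\lesssim r'\Big(\frac1{\mu(B)}\int h\,d\mu\Big)^{\frac1r}\lesssim r'\,a_k(x)(e)^p.$$
This proves the first inequality in \eqref{eq:max}. The second is the same, with $p'$ and $s$ in place of $p$ and $r$. Applying \eqref{eq:max} to a basis of $\C^m$ and to countably many balls, we also see that all $\overline a_k$ and $\overline b_k$ are finite outside one null set.

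\smallskip
\emph{Step 3: descent through the scales.} At each point of $X$, define for $N\in\Z$
$$\omega_N^N=\lambda^{-1}a_N,\qquad\omega_k^N=\Pi\big(\omega_{k+1}^N;\lambda^{-1}a_k,\lambda^{-1}b_k\big)\quad(k<N).$$
This is legitimate by \eqref{eq:compat}. By Lemma \ref{lem:clip}(i), $\omega_N^{N+1}\geq\omega_N^N$, and then (iii) with $c=1$ shows that $\omega_k^N$ increases with $N$. By (i) it is bounded by $(\lambda^{-1}b_k)^*$. It therefore converges to a norm $\omega_k$, uniformly on the unit sphere of $\C^m$. Using (iii) with $c$ close to $1$, we may pass to the limit in the recursion:
$$\omega_k=\Pi\big(\omega_{k+1};\lambda^{-1}a_k,\lambda^{-1}b_k\big),\qquad k\in\Z.$$
In particular,
\begin{equation}\label{eq:between}
a_k\leq\lambda\,\omega_k,\qquad b_k\leq\lambda\,\omega_k^*.
\end{equation}

Suppose that $d(x,y)<2^k$. Then \eqref{eq:slow} holds at every scale $l\geq k$, and also with $x$ and $y$ interchanged. Downward induction from $l=N$, using (iii) with the same constant $c=8^D$ at every step, gives $\omega_k^N(y)\leq8^D\omega_k^N(x)$. Letting $N\to\infty$ and using symmetry, we obtain
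\begin{equation}\label{eq:harnack}
\omega_k(y)\leq8^D\omega_k(x),\qquad\omega_k(y)^*\leq8^D\omega_k(x)^*\qquad\text{if }d(x,y)<2^k.
\end{equation}

\smallskip
\emph{Step 4: the norm function.} Iterating Lemma \ref{lem:clip}(ii) gives, for $l\leq k$,
$$\big(\omega_k^*\vee\lambda^{-1}\overline b_k\big)^*\leq\omega_l\leq\omega_k\vee\lambda^{-1}\overline a_k.$$
At almost every point, therefore, $\omega(e)=\limsup_{l\to-\infty}\omega_l(e)$ is a norm that obeys the same two bounds for every $k$. Set
$$\rho=\Pi(\omega;u,\sigma),$$
and let $\rho$ be the Euclidean norm on the exceptional null set. By Lemma \ref{lem:clip} we have, almost everywhere, $u\leq\rho$, $\sigma\leq\rho^*$, and
$$\rho\leq\omega_k\vee\lambda^{-1}\overline a_k\vee u,\qquad\rho^*\leq\omega_k^*\vee\lambda^{-1}\overline b_k\vee\sigma\qquad(k\in\Z).$$

Average these inequalities over $B=B(x,2^k)$. H\"older's inequality gives $\av u_{p,B}\leq a_k(x)$ and $\av\sigma_{p',B}\leq b_k(x)$. Together with \eqref{eq:max} and \eqref{eq:harnack}, this yields
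$$\av\rho_{p,B}\lesssim\omega_k(x)\vee a_k(x),\qquad\av{\rho^*}_{p',B}\lesssim\omega_k(x)^*\vee b_k(x).$$
Hence, by \eqref{eq:order}, \eqref{eq:compat} and \eqref{eq:between},
$$\beta\big(\av\rho_{p,B},\av{\rho^*}_{p',B}\big)\lesssim\max\big(\beta(\omega_k,\omega_k^*),\,\beta(a_k,\omega_k^*),\,\beta(\omega_k,b_k),\,\beta(a_k,b_k)\big)\leq\lambda,$$
where the norms on the right are taken at $x$. Every ball lies in a concentric ball of radius $2^k$, for some $k$, with at most $2^D$ times its measure. Thus $\{\rho\}\lesssim\lambda^p$.
\end{proof}

\section{Extension without bumps}\label{sets}

This section is devoted to Theorem \ref{thm:sets}. Since $X$ is separable, $\mu(E\setminus F)=0$. If $F$ is a single point, then every weight on $E$ is a.e.\ constant and all three conditions hold, so we assume that $\diam F>0$. Implicit constants may now depend on $E$. For a scalar weight $w$ on $E$ we write
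$$A(w,B)=\frac{w(B\cap E)}{\mu(B)}\Big(\frac{w^{1-p'}(B\cap E)}{\mu(B)}\Big)^{p-1},$$
and we let $\K$ be the set of scalar weights on $E$ with $[w]_{\Ind}=\sup_BA(w,B)\leq3$. We first show that the qualitative condition (b) is automatically uniform.

\begin{lemma}\label{lem:baire}
If every $w\in\K$ extends to an $A_p$ weight, then there are $r>1$ and $L<\infty$ such that $[w]_{r,1,E}\leq L$ for all $w\in\K$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite measure on $E$ with the same null sets as $\mu|_E$. Give $\K$ the metric
$$\int_E\min(1,|\log w-\log v|)\,d\nu.$$
By Fatou's lemma the quantities $[w]_{r,s,E}$ are lower semicontinuous for convergence in measure. Hence $\K$ is complete, and the sets
$$\K_n=\{w\in\K:[w]_{1+1/n,1,E}\leq n\}$$
are closed. They cover $\K$, by the hypothesis and Theorem \ref{thm:ext}. By Baire's theorem, some $\K_n$ contains a neighborhood in $\K$ of some $w_0\in\K$.

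By H\"older's inequality and its converse, $w\in\K$ if and only if
$$\Big(\frac1{\mu(B)}\int_{B\cap E}f\,d\mu\Big)^pw(B\cap E)\leq3\int_{B\cap E}f^pw\,d\mu$$
for all balls $B$ and all $f\geq0$. This condition is linear in $w$, so $\K$ is closed under sums and positive multiples. By symmetry, so is $\{w^{1-p'}:w\in\K\}$. For $w\in\K$ and $\ep>0$, the weight $w_\ep$ defined by
$$w_\ep^{1-p'}=(w_0+\ep w)^{1-p'}+\ep w^{1-p'}$$
therefore belongs to $\K$. It satisfies
\begin{equation}\label{eq:comparable}
\ep\,w^{1-p'}\leq w_\ep^{1-p'}\leq(\ep^{1-p'}+\ep)\,w^{1-p'}.
\end{equation}

Fix a ball $B_1$ with $\mu(B_1\cap E)>0$, and normalize $w$ so that $w(B_1\cap E)=1$. By H\"older's inequality, $w^{1-p'}(B_1\cap E)$ is bounded below independently of $w$. For each ball $B\supseteq B_1$, the inequality $A(w,B)\leq3$ then bounds both $w(B\cap E)$ and $w^{1-p'}(B\cap E)$ independently of $w$. So, as $\ep\to0$, the functions $\ep w$ and $\ep w^{1-p'}$ tend to zero in $\nu$-measure, uniformly over normalized $w\in\K$. It follows that $w_\ep\to w_0$ uniformly over these $w$, and there is a single $\ep$ for which all the $w_\ep$ lie in $\K_n$. Now \eqref{eq:comparable} proves the lemma with $r=1+1/n$.
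\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Clearly (c) implies (b).

\smallskip
\emph{(a) implies (c).} By (a), the measure $\mu|_E$ is doubling on the metric space $F$. Every ball of $F$ is the trace of a ball $B$ of $X$ with center in $F$ and radius at most $2\diam F$, and for such balls $\mu(B\cap E)\simeq\mu(B)$. Hence the $A_p$ constant of $W$ on the space $(F,d,\mu|_E)$ is $\lesssim[W]_{\Ind}$. Apply Lemma \ref{lem:rh} and \eqref{eq:equiv} on that space. We obtain $r,s>1$ such that both $r'+(s')^{p-1}$ and the $(r,s)$-bumped constant of $W$ on $(F,d,\mu|_E)$ are $\lesssim[W]_{\Ind}$.

Any ball $B$ of $X$ that meets $F$ lies in a ball $B'$ of twice the radius centered in $F$, and $\mu(B'\cap E)\leq\mu(B')\lesssim\mu(B)$. Therefore $[W]_{r,s,E}\lesssim[W]_{\Ind}$, and Theorem \ref{thm:ext} gives (c).

\smallskip
\emph{(b) implies (a).} Let $r$ and $L$ be as in Lemma \ref{lem:baire}. Fix $x_0\in F$ and let
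$$\theta(R)=\frac{\mu(E\cap B(x_0,R))}{\mu(B(x_0,R))}.$$
We claim that, with $C$ independent of $x_0$ and $R$,
\begin{equation}\label{eq:square}
\theta(R/2)\leq C\,\theta(R)^2,\qquad0<R<\tfrac12\diam F.
\end{equation}

Put $B_0=B(x_0,R)$, $\gamma=D(p+1)$, and
$$\psi(x)=\Big(1-\frac{d(x,x_0)}R\Big)_+^{\gamma},\qquad w=1+\kappa\psi\quad(\kappa\geq0).$$
The number $[w]_{\Ind}$ depends continuously on $\kappa$ and is at most $1$ for $\kappa=0$. It tends to infinity with $\kappa$, because $\int_E\psi\,d\mu>0$ and, by the restriction on $R$, $\mu(E\setminus B_0)>0$. Choose $\kappa$ so that $[w]_{\Ind}=3$, and then a ball $B$, of radius $t$, with $A(w,B)>2$. Let
$$S=\Big(\frac{w^{1-p'}(B\cap E)}{\mu(B)}\Big)^{p-1}.$$
Since $w\geq1$ we have $S\leq1$, and so
\begin{equation}\label{eq:extremal}
1\leq\frac{\kappa S}{\mu(B)}\int_{B\cap E}\psi\,d\mu.
\end{equation}
In particular $B$ meets $B_0$. The function $\kappa\psi$ is at most $w$ and vanishes off $B_0$. By H\"older's inequality, the right side of \eqref{eq:extremal} is thus at most $L\,(\mu(E\cap B_0)/\mu(B))^{1/r'}$. Hence
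\begin{equation}\label{eq:small}
\mu(B)\lesssim\theta(R)\,\mu(B_0).
\end{equation}

If $t\geq R$, then $B_0\subseteq3B$. So $\theta(R)\gtrsim1$ by \eqref{eq:small}, and \eqref{eq:square} holds.

Suppose that $t<R$. Then $B\subseteq3B_0$ and $\mu(B)\gtrsim(t/R)^D\mu(3B_0)$, so \eqref{eq:small} gives $(t/R)^D\lesssim\theta(R)$. Since $A(w,B)>2$, we have $\sup_Bw>2\inf_Bw$, and hence $\sup_B\psi>2\inf_B\psi$. The oscillation of $\psi^{1/\gamma}$ on $B$ is at most $2t/R$, so $\sup_B\psi\lesssim(t/R)^\gamma$. Now \eqref{eq:extremal} gives $\kappa S\gtrsim(R/t)^\gamma$. Finally, $w\geq2^{-\gamma}\kappa$ on $\frac12B_0$, and therefore
$$3\geq A(w,3B_0)\gtrsim\kappa\,\theta(R/2)\cdot S\Big(\frac tR\Big)^{D(p-1)}\gtrsim\theta(R/2)\Big(\frac Rt\Big)^{2D}\gtrsim\frac{\theta(R/2)}{\theta(R)^2}.$$
This proves \eqref{eq:square}.

If $C\theta(R)<1$ for some $R<\frac12\diam F$, then iteration of \eqref{eq:square} gives $\theta(2^{-k}R)\to0$. This is impossible if $x_0$ is a density point of $E$. At such points, then, $\theta(R)\geq1/C$ for all $R<\frac12\diam F$. Given $x\in F$ and a finite $t\leq\diam F$, choose a density point $x_0\in B(x,t/3)$. The inclusions
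$$B(x_0,t/3)\subseteq B(x,t)\subseteq B(x_0,4t/3)$$
now yield (a).
\end{proof}

\section{Further questions and examples}\label{further}

Because the three terms in Theorem \ref{thm:ins} are added and not multiplied, the theorem says something even about a single weight on the whole space. Write $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$, and let $\Lambda(W)$ be the quantity of Lemma \ref{lem:rh} for $\rho=|W^{1/p}\cdot|$.

\begin{observation}
Let $\varphi$ be increasing, and suppose that an operator $T$ satisfies $\|T\|_{L^p(W)}\leq\varphi([W]_{A_p})$ for all $m\times m$ weights $W\in A_p$. Then for the same weights
$$\|T\|_{L^p(W)}\lesssim\Big(\frac{[W]_{A_p}}{\Lambda(W)}\Big)^{\frac1p}\varphi\big(C\Lambda(W)\big).$$
\end{observation}

\begin{proof}
Let $\kappa=1+[W]_{A_p}/\Lambda(W)$, which is comparable to $[W]_{A_p}/\Lambda(W)$. Apply Theorem \ref{thm:ins} with $E=X$, $U=W/\kappa$, $V=W$, and the exponents of Lemma \ref{lem:rh}. We get $W_0$ with $W/\kappa\preceq W_0\preceq W$ and $[W_0]_{A_p}\leq C\Lambda(W)$. Then $\|T\|_{L^p(W)}\leq\kappa^{1/p}\|T\|_{L^p(W_0)}$.
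\end{proof}

For $m=1$, $p=2$ and linear $\varphi$, the right side is comparable to
$$[w]_{A_2}^{1/2}\big([w]_{A_\infty}+[w^{-1}]_{A_\infty}\big)^{1/2}.$$
So the mixed bound of Hyt\"onen and P\'erez \cite{HP} follows from the statement of the $A_2$ theorem \cite{Hy} alone.

Theorem \ref{thm:norms} and Lemma \ref{lem:rh} are independent of $m$. The dimension enters only when a general norm is replaced by a Euclidean one, and we have not determined what this must cost.

\begin{question}
Suppose that the seminorms $u_x$ and $\sigma_x$ in Theorem \ref{thm:norms} are given by matrices, and that $\rho$ is required to be given by a matrix weight. How does the best constant grow with $m$?
\end{question}

\subsection{Examples}
We first compute an optimal constant. Let $X=\R$, $N\geq3$, $\delta=e^{-N}$, and
$$E=\{|x|<\delta\}\cup\{|x|>1\}.$$
Let $w=1/\delta$ on the first part and $w=1$ on the second. An interval that meets only one part contributes at most $1$ to $[w]_{r,s,E}$, and an interval that meets both has length at least $1/2$. Testing also on $(-2,2)$, we find that
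$$[w]_{r,s,E}\simeq\delta^{-1/r'}=e^{N/r'}$$
uniformly in $r,s\geq1$. The induced constant is thus bounded. By Theorem \ref{thm:ext}, the least $A_p$ constant of an extension is comparable to
$$\inf_{t>1}\big(e^{N/t}+t\big)\simeq\frac N{\log N}.$$
The obvious extension, which equals $1/|x|$ in the gaps, has constant $\gtrsim N$ and is not optimal.

Our second example shows why the bumps in Theorem \ref{thm:ext} are placed on norms and not on powers of $W$; compare \cite{Bo}. On $\R$ let
$$\ep(x)=\min(|x|,1)^{1/4},\qquad v(x)=\big(1,\ \ep(x)\operatorname{sgn}\sin(1/x)\big)^T,\qquad W=vv^T+\ep^2I.$$
The form $(We,e)$ is comparable to $|e_1|^2+\ep^2|e_2|^2$, so $W\in A_2$. Let $W_\pm$ be the one-sided limits of $W$ at a point $x\neq0$ where the sign changes, corresponding to $v_\pm=(1,\pm\ep)^T$. Let $e$ be a unit vector orthogonal to $v_-$. For $r>1$ we have $W_-^{-r/2}e=\ep^{-r}e$ and
$$|W_+^{r/2}e|\geq\frac{|(e,v_+)|}{|v_+|}\geq\ep.$$
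Testing on short intervals centered at $x$ gives
$$[W^r]_{A_2}\geq\tfrac14\big\|W_+^{r/2}W_-^{-r/2}\big\|^2\geq\tfrac14\,\ep(x)^{2-2r}.$$
Such points $x$ accumulate at the origin, so $W^r\notin A_2$ for every $r>1$.

\end{document}
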